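# A short proof of the characterization of BV gradient Young measures up to the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baía, Krömer and Kružík characterized the generalized Young measures generated by gradients bounded in $L^1$ on a $C^1$ domain, allowing concentration at the boundary. Their proof builds on the interior theorem of Kristensen and Rindler. We prove the whole result, including the interior theorem, from textbook facts. Necessity follows from one cutoff at the boundary and one inequality on cubes. Sufficiency follows from one finite-dimensional separation argument.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^N$ be a bounded $C^1$ domain with outer normal $\varrho(x)$. Let $V=\mathbb R^{M\times N}$, with unit sphere $S$. Maps take values in $\mathbb R^M$. "Homogeneous" means positively $1$-homogeneous, and quasiconvex functions are real-valued and continuous.

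For continuous $v:V\to\mathbb R$ of at most linear growth and $u\in BV(\Omega)$, put
$$v^\sharp(A)=\limsup_{t\to\infty}\frac{v(tA)}t,\qquad v(Du)=v(\nabla u)\,\mathcal L^N|_\Omega+v^\sharp\Big(\frac{dD^su}{d|D^su|}\Big)|D^su| .$$
Let $\Upsilon$ be the class of those $v$ for which $v^\infty(A)=\lim_{t\to\infty,\,A'\to A}v(tA')/t$ exists for all $A$. Equivalently, $v=v^\infty+o(|A|)$ at infinity, with $v^\infty$ continuous and homogeneous.

A *generalized Young measure* $\Lambda=(\nu,\lambda,\nu^\infty)$ consists of a finite positive measure $\lambda=\lambda^a\mathcal L^N+\lambda^s$ on $\bar\Omega$ and measurable families of probability measures $\nu_x$ on $V$ and $\nu_x^\infty$ on $S$. Put
$$\Lambda_v=\langle\nu_x,v\rangle\,\mathcal L^N|_\Omega+\langle\nu_x^\infty,v^\sharp\rangle\,\lambda .$$
We write $\Lambda\in\mathrm{GYM}$ if some bounded sequence $(u_k)\subset BV(\Omega)$ *generates* $\Lambda$, that is, $v(Du_k)\overset*\rightharpoonup\Lambda_v$ in $C(\bar\Omega)^*$ for all $v\in\Upsilon$.

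Let $H_\varrho=\{y:y\cdot\varrho<0\}$ and $B_r=\{|y|<r\}$. We write $v\in\mathrm{QSLB}(\varrho)$ (*quasi-sublinear from below*) if for each $\varepsilon>0$ there is $C$ such that
$$\int_{B_1\cap H_\varrho}v(\nabla\psi)\ge-\varepsilon\int_{B_1\cap H_\varrho}|\nabla\psi|-C\qquad\text{for all }\psi\in W^{1,1}_0(B_1).$$

**Theorem** (Baía–Krömer–Kružík [BKK]). *$\Lambda\in\mathrm{GYM}$ if and only if the following conditions hold.*

(i) $\int_\Omega\langle\nu_x,|\cdot|\rangle\,dx+\lambda(\bar\Omega)<\infty$.

*There are $u\in BV(\Omega)$ and a Lebesgue null set $\omega_i$ such that, for all quasiconvex $v$ of at most linear growth,*

(ii) $v(\nabla u(x))\le\langle\nu_x,v\rangle+\lambda^a(x)\langle\nu_x^\infty,v^\sharp\rangle$ *for all* $x\in\Omega\setminus\omega_i$,

(iii) $v^\sharp\big(\frac{dD^su}{d|D^su|}\big)|D^su|\le\langle\nu_x^\infty,v^\sharp\rangle\,\lambda^s$ *as measures on* $\Omega$.

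*There is a $\lambda$-null set $\omega_b$ such that*

(iv) $\langle\nu_x^\infty,v^\infty\rangle\ge0$ *for all* $x\in\partial\Omega\setminus\omega_b$ *and all* $v\in\Upsilon\cap\mathrm{QSLB}(\varrho(x))$.

### Previous proofs

The case $\lambda(\partial\Omega)=0$ is due to Kristensen and Rindler [KRi]. Other proofs were given by Rindler [R3], Arroyo-Rabasa [AR], and Kristensen and Raiţă [KRa]. The last is the most streamlined that I know. It treats homogeneous Young measures first and then passes to general ones by an approximation procedure.

The singular inequality (iii) is usually derived from Alberti's rank-one theorem [A], for instance together with the convexity theorem of Kirchheim and Kristensen [KK]. Rindler [R1] avoids Alberti's theorem by using tangent Young measures, a rigidity lemma and three types of blow-up.

The only proof I know with boundary concentration is that of [BKK]. It assumes [KRi]. From [BeKK] it takes a local decomposition lemma, two asymptotic additivity results and a boundary semicontinuity result. It splits generating sequences into interior and boundary parts. It then builds the boundary part by separation on a half-ball, rotation, averaging and atomic approximation.

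### What is new

The contribution is the proof, which assumes none of the results just listed. There are three simplifications.

1. **Necessity of (iv)** comes from a single test function. Generating sequences are never decomposed.
2. **Necessity of (ii) and (iii)** is one argument. In coordinates given by the singular value decomposition of the density of $Du$, the component $u^i$ nearly depends on $x_i$ alone. So $u$ is nearly affine plus periodic on small cubes. The rank of the density plays no role, and no tangent measures are needed.
3. **Sufficiency** is one separation argument for the interior and the boundary together. It needs no preliminary homogeneous case and no separate construction for $\lambda^s|_\Omega$, and $\Lambda$ is never discretized.

Several ideas are borrowed. Separation goes back to Kinderlehrer and Pedregal [KP], and differentiating the limit measure to Fonseca and Müller [FM]. The rescaled boundary test functions appear in [K, BKK]. Sums of one-directional functions are periodized in Rindler's work on BD [R2]. Additivity of pure concentrations is also used in [GR]. Lemma 1(b) is [KK, Lemma 6.3] and is reproved below.

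## 2. Preliminaries

We use BV compactness, Poincaré's inequality, the Lebesgue point theorem for Radon measures, and the following textbook facts.

**(T1)** Every $u\in BV(\Omega)$ has an extension in $BV(\mathbb R^N)$ whose derivative does not charge $\partial\Omega$ [AFP, Proposition 3.21].

**(T2)** (Reshetnyak) If finite vector measures satisfy $m_k\overset*\rightharpoonup m$ in $\Omega$ and $|m_k|(\Omega)\to|m|(\Omega)$, then $\int F(x,\frac{dm_k}{d|m_k|})\,d|m_k|\to\int F(x,\frac{dm}{d|m|})\,d|m|$ for all bounded continuous $F$ [AFP, Theorem 2.39].

**(T3)** Quasiconvex functions are rank-one convex, and they satisfy the quasiconvexity inequality for periodic Lipschitz test maps on any cube. If $g$ is continuous and bounded below, then
$$Qg(A):=\inf_{\varphi\in C_c^1(Y)}\int_Yg(A+\nabla\varphi)\,dy,\qquad Y=(0,1)^N,$$
is quasiconvex [D, Chapters 5 and 6].

### Integrands

For $v\in\Upsilon$,
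$$v\in\mathrm{QSLB}(\varrho)\iff\int_{H_\varrho}v^\infty(\nabla\psi)\ge0\quad\text{for all }\psi\in C^1_c(\mathbb R^N).\tag{1}$$
For "$\Rightarrow$", dilate $\psi$ to have support in $B_1$, test with $t\psi$, divide by $t$, and let $t\to\infty$ and then $\varepsilon\to0$. For "$\Leftarrow$", use density and $v\ge v^\infty-\varepsilon|\cdot|-C_\varepsilon$.

**Lemma 1.**

(a) *A quasiconvex $v\le C(1+|\cdot|)$ is $C\sqrt N$-Lipschitz.*

(b) *For such $v$ there are quasiconvex $v_j\in\Upsilon$ with $v_j\downarrow v$ and $v_j^\infty\downarrow v^\sharp$.*

(c) *If $g\in\Upsilon$, then $Qg\equiv-\infty$ or $Qg$ is quasiconvex and Lipschitz.*

*Proof.* (a) For $B$ of rank one, convexity gives
$$v(A+B)-v(A)\le\lim_{t\to\infty}\frac{v(A+tB)-v(A)}t\le C|B|.$$
Now change one column at a time.

(b) The function $v^\sharp$ is Lipschitz and homogeneous, and it is quasiconvex by Fatou's lemma. As $T\to\infty$, the equi-Lipschitz functions $\sup_{t\ge T}v(t\,\cdot)/t$ decrease to $v^\sharp$ uniformly on $S$. So the quasiconvex function
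$$v_j=\max\{v,\ v^\sharp+|\cdot|/j-j\}$$
equals its second entry outside a ball. It therefore has the required properties.

(c) $Qg$ is the decreasing limit of the functions $Q\max\{g,-n\}$. These are quasiconvex by (T3) and equi-Lipschitz by (a). ∎

### GYM as a closure

Put $e(A)=1+|A|$. Let $E$ be the space of continuous $f:\bar\Omega\times V\to\mathbb R$ with $f=f^\infty+o(|A|)$ uniformly in $x$, where $f^\infty$ is continuous and is homogeneous in $A$. With the norm $\sup|f|/e$, this is a copy of $C(\bar\Omega\times\bar V)$, where $\bar V$ is $V$ with a sphere added at infinity. So $E$ is separable, and the products $\eta(x)v(A)$ with $\eta\in C(\bar\Omega)$ and $v\in\Upsilon$ span a dense subspace.

Each $\Lambda$ satisfying (i), and each $u\in BV(\Omega)$, defines an element of $E^*$:
$$\langle\Lambda,f\rangle=\int_\Omega\langle\nu_x,f(x,\cdot)\rangle\,dx+\int_{\bar\Omega}\langle\nu^\infty_x,f^\infty(x,\cdot)\rangle\,d\lambda,$$
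$$\langle[u],f\rangle=\int_\Omega f(x,\nabla u)\,dx+\int_\Omega f^\infty\Big(x,\frac{dD^su}{d|D^su|}\Big)\,d|D^su|.$$
Let $w_k$ be the mollifications of the extension of $u$ given by (T1). Then
$$w_k\to u\ \text{ in }L^1(\Omega),\qquad[w_k]\overset*\rightharpoonup[u].\tag{2}$$
Indeed, $m=(\mathcal L^N,Du)$ does not charge $\partial\Omega$, so its mollifications satisfy the hypotheses of (T2). Apply (T2) to $F(x,t,A)=|t|f(x,A/|t|)$, extended by $f^\infty$ at $t=0$.

Let $G$ be the weak* closure of $\{[w]:w\in C^1(\mathbb R^N)\}$ in $E^*$. For $\Lambda$ satisfying (i),
$$\Lambda\in\mathrm{GYM}\iff\Lambda\in G.\tag{3}$$
The implication "$\Rightarrow$" follows from (2). Conversely, let $\Lambda\in G$. Choose $u_k\in C^1(\mathbb R^N)$ with mean zero on $\Omega$ such that $[u_k]\to\Lambda$ on a countable dense subset of $E$ containing $e$. Then $\|[u_k]\|=\langle[u_k],e\rangle$ is bounded. So $(u_k)$ is bounded in $W^{1,1}(\Omega)$ and generates $\Lambda$.

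## 3. Necessity

Let $\Lambda\in\mathrm{GYM}$. Testing with $|\cdot|$ gives (i). By the proof of (3) and BV compactness, $\Lambda$ is generated by maps $u_k\in C^1(\mathbb R^N)$ that converge in $L^1(\Omega)$ to some $u\in BV(\Omega)$.

Put $\mu=\mathcal L^N|_\Omega+\lambda^s$, and let $Z\supset\partial\Omega$ be a Lebesgue null Borel set carrying $\lambda^s$. Then $\Lambda_v=\ell_x(v)\,\mu$, where
$$\ell_x(v)=\begin{cases}\langle\nu_x,v\rangle+\lambda^a(x)\langle\nu_x^\infty,v^\sharp\rangle,&x\notin Z,\\ \langle\nu_x^\infty,v^\sharp\rangle,&x\in Z.\end{cases}$$
Testing with linear $v$ gives $Du=P\mu|_\Omega$, where $P(x)=\ell_x(\mathrm{id})$.

Call $x_0$ *good* if it is a $\mu$-Lebesgue point of $1_\Omega$ and of $x\mapsto\ell_x(v)$ for every $v\in\Upsilon$. Since $\Upsilon$ is separable and $|\ell_x(v)|\le\|v\|\,\ell_x(e)$, $\mu$-almost every point is good. We prove two statements at every good point $x_0$.

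**(A)** If $x_0\in\partial\Omega$ and $v\in\Upsilon\cap\mathrm{QSLB}(\varrho(x_0))$, then $\ell_{x_0}(v)\ge0$.

**(B)** If $x_0\in\Omega$ and $v\in\Upsilon$ is quasiconvex, then $\ell_{x_0}(v)\ge v(P(x_0))$ for $x_0\notin Z$, and $\ell_{x_0}(v)\ge v^\sharp(P(x_0))$ for $x_0\in Z$.

Statement (A) gives (iv). By Lemma 1(b) and monotone convergence, (B) extends to all quasiconvex $v$ of linear growth. This gives (ii) and (iii), because $\nabla u=P$ a.e. and $D^su=P\lambda^s|_\Omega$. The exceptional sets do not depend on $v$.

In both proofs we translate so that $x_0=0$.

### Proof of (A)

Let $h$ be homogeneous and Lipschitz, with constant $L$, and such that $h>v^\infty$ on $S$. Put $\varrho=\varrho(0)$.

Near $0$, the domain $\Omega$ coincides with the image of $H_\varrho$ under a $C^1$ shear $\Phi(y)=y+\gamma(y')\varrho$. Here $y'$ is the projection of $y$ onto $\varrho^\perp$, and $\Phi(0)=0$, $\nabla\Phi(0)=I$, $\det\nabla\Phi=1$. For $y$ near $0$ we have $v^\infty(A\nabla\Phi(y))\le h(A)$ for all $A$. So by (1) there is a ball $U$ around $0$ such that
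$$\int_\Omega h(\nabla\psi)\ge\int_{H_\varrho}v^\infty(\nabla(\psi\circ\Phi))\ge0\qquad\text{for all }\psi\in C^1_c(U).$$

Take $\psi=\eta\,(u_k-w_n)$, with a scalar $0\le\eta\in C_c^1(U)$ and $w_n$ as in (2). Since $h$ is homogeneous and Lipschitz,
$$0\le\int_\Omega\eta\,h(\nabla u_k)+L\int_\Omega\big(\eta|\nabla w_n|+|u_k-w_n||\nabla\eta|\big).$$
Letting $k\to\infty$ and then $n\to\infty$ gives
$$0\le\int_{\bar\Omega}\eta\,d\Lambda_h+L\int_\Omega\eta\,d|Du| .$$

Thus $\Lambda_h+L|Du|$ is a nonnegative measure on $U$. As $|Du|$ is carried by $\Omega$, we get $\ell_x(h)\ge0$ for $\mu$-a.e. $x\in U\cap\partial\Omega$. Since $0$ is good, $\ell_0(h)\ge0$. Finally let $h\to v^\infty$ uniformly on $S$. ∎

### Proof of (B)

**Lemma 2.** *Let $v$ be quasiconvex and $L$-Lipschitz, and let $K=K_r:=(-r,r)^N$. Let $w,s\in C^1(\bar K)$, where $s$ has the form $\sum_js_j(x_j)$. Then*
$$|K|\,v\Big(\frac1{|K|}\int_K\nabla w\Big)\le\int_Kv(\nabla w)+2L\int_{\partial K}|w-s|\,d\mathcal H^{N-1}.$$

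*Proof.* Let $A$ be the mean of $\nabla s$ on $K$. Its $j$th column is $(s_j(r)-s_j(-r))/(2r)$, so $s(x)-Ax$ agrees on opposite faces of $K$.

Put $z=s+\zeta(w-s)$, with $\zeta=\min\{1,\operatorname{dist}(\cdot,\partial K)/\tau\}$. Then $z(x)-Ax$ extends periodically, so (T3) gives
$$|K|v(A)\le\int_Kv(\nabla z)\le\int_Kv(\nabla w)+L\int_{K\cap\{\zeta<1\}}\Big(|\nabla w-\nabla s|+\frac{|w-s|}\tau\Big).$$
As $\tau\to0$, the last integral tends to $\int_{\partial K}|w-s|$. Finally, $\big||K|A-\int_K\nabla w\big|\le\int_{\partial K}|w-s|$ by the divergence theorem. ∎

*Choice of coordinates.* By the singular value decomposition, choose orthonormal coordinates in $\mathbb R^N$ and $\mathbb R^M$ in which $P(0)_{ij}=0$ for $i\ne j$. Since $0$ is good,
$$|D_ju^i|(B_r)=o(\mu(B_r))\quad\text{as }r\to0,\qquad i\ne j.\tag{4}$$

*Choice of scales.* Put $\kappa=2\sqrt N$, so that $B_R\subset K_R\subset K_{2R}\subset B_{\kappa R}$. There is a sequence $R\to0$ with
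$$\mu(B_{\kappa R})\le\kappa^{N+1}\mu(B_R).\tag{5}$$
Otherwise $\mu(B_{\kappa^{-n}})=O(\kappa^{-n(N+1)})$, contradicting $\mu\ge\mathcal L^N|_\Omega$. From now on $R$ runs through this sequence.

*Choice of $s$.* On $K_{2R}$, let $s^i$ be the average of $u^i$ over all variables $x_j$ with $j\ne i$. Apply the one-dimensional Poincaré inequality in these variables one at a time, noting that averaging is a contraction on $L^1$. With (4) and (5) this gives
$$\|u-s\|_{L^1(K_{2R})}\le4R\sum_{i\ne j}|D_ju^i|(K_{2R})=o(R\,\mu(B_R)).$$
Each $s^i$ depends on $x_i$ alone, and is constant if $i>N$. By approximation in $L^1$ we may take these functions of one variable to be smooth, while keeping the bound $o(R\,\mu(B_R))$.

*Choice of the cube.* By Fatou's lemma,
$$\int_R^{2R}\liminf_{k\to\infty}\int_{\partial K_r}|u_k-s|\,d\mathcal H^{N-1}\,dr\le\|u-s\|_{L^1(K_{2R})}.$$
So some $K=K_r$ with $R<r<2R$ satisfies $\mu(\partial K)=0$ and $\liminf_k\int_{\partial K}|u_k-s|=o(\mu(B_R))$.

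*Conclusion.* Apply Lemma 2 with $w=u_k$. The integrals over $K$ converge as $k\to\infty$, because $\Lambda_e(\partial K)=0$. Hence
$$|K|\,v\Big(\frac{Du(K)}{|K|}\Big)\le\Lambda_v(K)+o(\mu(K)).\tag{6}$$
Since $0$ is good and (5) holds, as $R\to0$ we have
$$\frac{\Lambda_v(K)}{\mu(K)}\to\ell_0(v),\qquad\frac{Du(K)}{\mu(K)}\to P(0),\qquad\frac{|K|}{\mu(K)}\to\ell_0(1)=\begin{cases}1,&0\notin Z,\\0,&0\in Z.\end{cases}$$
Divide (6) by $\mu(K)$. The left side tends to $v(P(0))$ if $0\notin Z$, and to $v^\infty(P(0))$ if $0\in Z$. This proves (B). ∎

## 4. Sufficiency

We use two explicit kinds of elements of $E^*$.

*Boundary bubbles.* For $x\in\partial\Omega$ and $\psi\in C^1_c(\mathbb R^N)$, put
$$\langle b_{x,\psi},f\rangle=\int_{H_{\varrho(x)}}f^\infty(x,\nabla\psi(y))\,dy .$$
Since $t\,b_{x,\psi}=b_{x,t\psi}$ for $t\ge0$, the finite sums of bubbles form a convex cone $\mathcal B$.

*Oscillations.* A *step field* is a map $x\mapsto\varphi_x\in C^1_c(Y)$ that is constant on each half-open dyadic cube of some generation. For $w\in C^1(\mathbb R^N)$, put
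$$\langle[w,\varphi],f\rangle=\int_\Omega\int_Yf(x,\nabla w(x)+\nabla\varphi_x(y))\,dy\,dx,$$
$$\mathcal C_w=\{[w,\varphi]+b:\ \varphi\text{ a step field},\ b\in\mathcal B\}.$$

**Lemma 3.** *The set $\mathcal C_w$ is contained in $G$ and is closed under taking midpoints. For $f\in E$,*
$$\inf_\varphi\,\langle[w,\varphi],f\rangle\le\int_\Omega Q(f(x,\cdot))(\nabla w(x))\,dx.\tag{7}$$

*Proof. Inclusion.* Extend each $\varphi_x$ periodically. For large $n$, the map $z_n(x)=w(x)+2^{-n}\varphi_x(2^nx)$ is $C^1$. By the Riemann–Lebesgue lemma, $[z_n]\overset*\rightharpoonup[w,\varphi]$. So $[w,\varphi]\in G$.

Next let $z\in C^1(\mathbb R^N)$ and $x\in\partial\Omega$, and put $z^r=z+r^{1-N}\psi((\cdot-x)/r)$. Writing $\xi=x+ry$, we have
$$\langle[z^r]-[z],f\rangle=\int_{(\Omega-x)/r}r^N\Big(f\big(\xi,\nabla z(\xi)+r^{-N}\nabla\psi(y)\big)-f\big(\xi,\nabla z(\xi)\big)\Big)\,dy .$$
As $r\to0$, this tends to $\langle b_{x,\psi},f\rangle$ by dominated convergence. So $[z]+b_{x,\psi}\in G$. Taking the closure gives $G+b_{x,\psi}\subset G$, and induction gives $G+\mathcal B\subset G$.

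*Midpoints.* Given step fields $\varphi$ and $\varphi'$, cut $Y$ into $2^N$ equal cubes. Put a translate of $\frac12\varphi_x(2\,\cdot)$ in half of them and a translate of $\frac12\varphi'_x(2\,\cdot)$ in the others. The resulting step field $\varphi''$ satisfies $[w,\varphi'']=\frac12[w,\varphi]+\frac12[w,\varphi']$.

*Inequality (7).* For $\phi\in C_c^1(Y)$, the function $I_\phi(x)=\int_Yf(x,\nabla w(x)+\nabla\phi)\,dy$ is continuous on $\bar\Omega$. On each dyadic cube $D$ of generation $n$ meeting $\Omega$, put $q_n=\inf_\phi\sup_{D\cap\Omega}I_\phi$. Choosing $\phi$ cube by cube shows that the left side of (7) is at most $\int_\Omega q_n$. The $q_n$ are bounded above and decrease pointwise to $\inf_\phi I_\phi$. Monotone convergence gives (7). ∎

Now assume (i)–(iv). Let $w_k$ be as in (2), for the map $u$ in (ii) and (iii). For quasiconvex $v$ of linear growth and $0\le\eta\in C(\bar\Omega)$,
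$$\limsup_{k\to\infty}\int_\Omega\eta\,v(\nabla w_k)\le\inf_j\int_\Omega\eta\,dv_j(Du)=\int_\Omega\eta\,dv(Du)\le\int_\Omega\eta\,d\Lambda_v.\tag{8}$$
Here the $v_j$ come from Lemma 1(b). The first inequality uses (2), and the last is (ii) plus (iii).

By (3), it suffices to show that $\Lambda\in G$. Suppose not.

**Step 1: separation.** Since $G$ is weak* closed, there are a finite-dimensional subspace $F\subset E$ and $\varepsilon>0$ such that $\|(\Gamma-\Lambda)|_F\|_{F^*}\ge\varepsilon$ for all $\Gamma\in G$. By Lemma 3, the closure of $(\mathcal C_{w_k}-\Lambda)|_F$ is convex and misses the open $\varepsilon$-ball of $F^*$. Separating these two sets gives $f_k\in F$ with $\|f_k\|=1$ and
$$\langle\Lambda,f_k\rangle+\varepsilon\le\langle\Gamma,f_k\rangle\qquad\text{for all }\Gamma\in\mathcal C_{w_k}.\tag{9}$$
Pass to a subsequence along which $f_k\to f$ in norm.

**Step 2: the boundary.** Since $\mathcal B$ is a cone, (9) forces $\langle b,f_k\rangle\ge0$ for all $b\in\mathcal B$. Hence also $\langle b,f\rangle\ge0$. By (1), this says that $f^\infty(x,\cdot)\in\mathrm{QSLB}(\varrho(x))$ for every $x\in\partial\Omega$. So (iv) gives
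$$\langle\Lambda^\circ,f\rangle\le\langle\Lambda,f\rangle,\qquad\text{where }\Lambda^\circ=(\nu,\lambda|_\Omega,\nu^\infty).\tag{10}$$

**Step 3: the interior.** Fix $\delta>0$. The map $x\mapsto f(x,\cdot)$ is norm continuous. So there are a finite continuous partition of unity $(\eta_i)$ on $\bar\Omega$, with each $\eta_i\not\equiv0$, and functions $g_i=f(x_i,\cdot)+2\delta e\in\Upsilon$ such that
$$f(x,\cdot)+\delta e\le g_i\le f(x,\cdot)+3\delta e\qquad\text{whenever }\eta_i(x)>0.$$
For large $k$, it follows that $f_k(x,\cdot)\le g_i$ whenever $\eta_i(x)>0$. Then (9) and (7) give
$$\langle\Lambda,f_k\rangle+\varepsilon\le\sum_i\int_\Omega\eta_i\,Qg_i(\nabla w_k)\,dx .$$
In particular, no $Qg_i$ is identically $-\infty$. By Lemma 1(c), we may apply (8) to each $Qg_i$. Let $k\to\infty$, and use $Qg_i\le g_i$ and then (10):
$$\langle\Lambda,f\rangle+\varepsilon\le\sum_i\int_\Omega\eta_i\,d\Lambda_{g_i}\le\langle\Lambda^\circ,f+3\delta e\rangle\le\langle\Lambda,f\rangle+3\delta\langle\Lambda,e\rangle .$$
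By (i), this is false for small $\delta$. Hence $\Lambda\in G$, and the theorem is proved. ∎

**Remark.** The $C^1$ regularity of $\partial\Omega$ was used only near the point $x_0$ in (A) and at the base points of bubbles. So the proof also works on a bounded Lipschitz domain whose boundary is $C^1$ near $\lambda$-almost every boundary point, if bubbles are allowed only at points where it is locally $C^1$. In particular it covers all bounded Lipschitz domains when $\lambda(\partial\Omega)=0$, which is the setting of [KRi].
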